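\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\gS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\GN}{\mathrm{GN}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-trapped holes in the Fermi sea]{Self-trapped holes and failure of return to equilibrium for infinitely many fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a two-dimensional Fermi gas with repulsive mean field interactions need not return to equilibrium. We construct localized stationary perturbations of the homogeneous gas, at zero and at positive temperature, for strong delta interactions and for the Coulomb interaction at every density. In particular, the smallness assumption in the scattering theorem of Lewin and Sabin cannot be removed. For the NLS system with coupling $g$, stationary hole states with bounded energy and arbitrarily small density perturbation exist for $g>g_*$ and do not exist for $g<g_*$. The threshold is $g_*=4\pi K_2/(2\pi-K_2)$, where $K_2$ is the sharp Lieb--Thirring constant. At weak coupling there are no hole states, in two or three dimensions.
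\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the mean field approximation, a gas of fermions in $\R^d$ is described by its one-particle density matrix $\gamma$, an operator on $L^2(\R^d)$ with $0\le\gamma\le1$ and density $\rho_\gamma(x)=\gamma(x,x)$. For $N$ particles in a Slater determinant, $\gamma$ is the projection onto $N$ orthonormal orbitals. A gas of positive density corresponds to $N=\infty$. Its homogeneous equilibria are the Fourier multipliers $f(-\Delta)$, which have a constant density $\rho_f$. The basic examples are the Fermi--Dirac distributions and, at zero temperature, the Fermi sea
\[
\Pi_\mu=\one(-\Delta\le\mu),\qquad \mu>0 .
\]
With pair potential $w$, perturbations of such a state evolve by the Hartree equation
\begin{equation}\label{Hartree}
i\partial_t\gamma=[-\Delta+w*(\rho_\gamma-\rho_f),\gamma].
\end{equation}
For $w=g\delta$ with $g>0$ and $\gamma=\Pi_\mu+Q$, this is the defocusing NLS system
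\begin{equation}\label{NLS}
i\partial_tQ=[-\Delta+g\rho_Q,\Pi_\mu+Q].
\end{equation}

Lewin and Sabin \cite{LS1} constructed global solutions of \eqref{Hartree} of finite relative energy or free energy, for regular potentials with $\widehat w\ge0$. Chen, Hong and Pavlovi\'c \cite{CHP1} proved global well-posedness of \eqref{NLS} in the energy space for $d=2,3$. (They take $g=1$, but the value of $g>0$ plays no role in their proof.) Singular interactions at positive temperature were treated by Hadama and Hong \cite{HH}.

The next question is whether these global solutions return to equilibrium. For small perturbations and under a linear stability condition they do. This was proved in \cite{LS2} for $d=2$, and was extended to other dimensions, potentials and equilibria in \cite{CHP2,CdS,Ha,You,BHS}, among others. Lewin and Sabin raised the problem of removing the smallness assumption, and suggested that this would require $\widehat w\ge0$, further conservation laws and more information on $f$; see \cite[Section 2]{LS2}. For repulsive interactions the homogeneous gas minimizes the energy, and we are not aware of any earlier example, in dimension $d\ge2$, of a localized perturbation of it that fails to disperse.

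In this paper we prove that such perturbations exist in two dimensions, for every decreasing momentum distribution. They are stationary, and consist of a hole at the bottom of the spectrum which is trapped by its own screened potential.

The following formal computation explains the mechanism. Let a potential $V$ be filled with particles up to the level $\mu$, and remove a fraction $h\le1$ of its ground state $\varphi$. If $V$ varies slowly, the sea responds with the density $-V/4\pi$, because the density of states in the plane is constant. The self-consistent equation $V=g(-V/4\pi-h\varphi^2)$ then gives
\[
-\Delta\varphi-\frac h\kappa\,\varphi^3=E\varphi,\qquad \|\varphi\|_{2}=1,\qquad \kappa=\frac1g+\frac1{4\pi}.
\]
This is the \emph{focusing} mass-critical equation, whose ground state, the Townes soliton, requires $h/\kappa\approx11.70$. The Pauli principle imposes $h/\kappa\le1/\kappa<4\pi\approx12.57$. So there is room for a soliton when $g$ is large. The inequality $11.70<4\pi$ is the classical fact that the Lieb--Thirring inequality in the plane fails with the semiclassical constant \cite{LT}. We will see that the sharp Lieb--Thirring constant determines the exact threshold for slowly varying holes.

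Related mechanisms are known in other models. In the classical analogue, the electron holes of Vlasov theory go back to \cite{BGK}. In the physics literature, the response of a background leads to the Townes equation for repulsive Bose mixtures \cite{BH} and for clusters of heavy and light fermions \cite{GTP}. Lewin and Rougerie \cite{LR} proved that an additional particle is self-trapped by a mean field insulating crystal, and our variational problem is of the same polaron type. Here, however, there is only one species and no spectral gap, and the solution is a saddle point of the energy. We rely throughout on the positive density Lieb--Thirring inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}.

\section{Statement of the main results}

\subsection{Notation}

We write $\|\cdot\|_p$ for Lebesgue norms and $\gS^p$ for the Schatten classes. Potentials are real, and $H_V=-\Delta+V$. We normalize $\widehat w$ to be the symbol of convolution with $w$. Thus $\widehat w=g$ for $w=g\delta$, and $\widehat w=2\pi/|k|$ for $w=1/|x|$ in the plane.

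\subsubsection*{\bf The energy space}
Let $\Pi_\mu^-=\Pi_\mu$, $\Pi_\mu^+=1-\Pi_\mu$, $Q^{\pm\pm}=\Pi_\mu^\pm Q\Pi_\mu^\pm$ and $A=|\Delta+\mu|$. The space $\cK_\mu$ consists of the self-adjoint $Q$ with $0\le\Pi_\mu+Q\le1$ and finite relative kinetic energy
\[
T_\mu(Q)=\Tr A^{1/2}(Q^{++}-Q^{--})A^{1/2}.
\]
For $d=2,3$, such operators have $\rho_Q\in L^2$ \cite[Lemma A.1]{CHP1}. The conserved energy of \eqref{NLS} is $\mathcal E(Q)=T_\mu(Q)+\frac g2\|\rho_Q\|_2^2$. For $V\in L^2\cap L^{1+d/2}$, set
\begin{equation}\label{G}
G_\mu(V)=\sup_{Q\in\cK_\mu}\Big\{-T_\mu(Q)-\int V\rho_Q\Big\}\ge0 .
\end{equation}
We call a maximizer a \emph{filled sea} in the potential $V$. By \cite[Theorem 2.3]{FLLS},
\[
Q_{\mu,V}=\one(H_V\le\mu)-\Pi_\mu
\]
belongs to $\cK_\mu$ and is a filled sea.

\subsubsection*{\bf Equilibria and stationary states}
We consider the distributions
\[
f(E)=m([E,\infty)),\qquad E\in\R,
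\]
where $m\neq0$ is a positive measure on $(0,\infty)$ with $\int(1+\mu^2)\,dm(\mu)<\infty$. Then $f$ equals $\theta:=f(0)$ on $(-\infty,0]$. The choice $m=\delta_\mu$ gives the Fermi sea. The Fermi--Dirac, Bose--Einstein (with negative chemical potential) and Boltzmann distributions correspond to $dm=-f'(\mu)\,d\mu$.

An operator $\gamma$ is a \emph{stationary solution} of \eqref{Hartree} if it commutes with $H_V$ for $V=w*(\rho_\gamma-\rho_f)$. A stationary solution $Q\in\cK_\mu$ of \eqref{NLS}, with $V=g\rho_Q$, is called a \emph{hole state} if
\begin{equation}\label{hole}
Q=Q'-\eta,\qquad Q'\text{ is a filled sea in }V,\qquad 0\le\eta\le\one(H_V\le0).
\end{equation}
Theorem \ref{thm:rigid} shows that this is automatic unless $H_V$ has a positive eigenvalue.

\subsubsection*{\bf The constants}
Let $K_d$ be the best constant in the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{LT}
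\Tr(-\Delta)\eta\ge K_d\int_{\R^d}\rho_\eta^{1+2/d},\qquad 0\le\eta\le1 .
\end{equation}
The semiclassical values are $2\pi$ for $d=2$ and $\frac35(6\pi^2)^{2/3}$ for $d=3$. By \cite{FHJN}, $K_d$ is at least $1.456^{-2/d}$ times the semiclassical value. For $d=2$, let
\[
K_{\GN}=\inf_{0\ne u\in H^1}\frac{\|u\|_2^2\|\nabla u\|_2^2}{\|u\|_4^4}\ge K_2 .
\]
The infimum is attained by a positive radial function \cite{We}. The trial function $(1+|x|^2)^{-2}$ gives $K_{\GN}\le\frac{(\pi/3)(4\pi/5)}{\pi/7}=\frac{28\pi}{15}<2\pi$. We define
\[
g_*=\frac{4\pi K_2}{2\pi-K_2},\qquad g_{\GN}=\frac{4\pi K_{\GN}}{2\pi-K_{\GN}},\qquad\text{so that}\qquad 27<g_*\le g_{\GN}\le56\pi .
\]
Numerically, $g_{\GN}\approx170$.

\subsection{The main results and a description of the proofs}

\begin{theorem}[Existence of self-trapped holes]\label{thm:exist}
Let $d=2$ and $g_0>g_{\GN}$. There are $r_0>1$ and $\lambda_0>0$, depending only on $f$ and $g_0$, with the following property. Suppose that $\widehat w$ is radial, that $0\le\widehat w(k)\le C_0(1+|k|^{-1})$ for some $C_0$, and that for some $\lambda\in(0,\lambda_0]$,
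\begin{equation}\label{annulus}
\theta\,\widehat w(k)\ge g_0\qquad\text{for }\lambda/r_0\le|k|\le r_0\lambda .
\end{equation}
Then \eqref{Hartree} has a stationary solution $0\le\gamma\le\theta$ such that $\rho=\rho_\gamma-\rho_f$ is a nonzero element of $L^2$ with $\int\widehat w|\widehat\rho|^2<\infty$. Moreover:

$(i)$ If $\widehat w$ is bounded, then $V=w*\rho$ is radial, $H_V$ has a normalized ground state $\varphi$ of negative energy, and
\begin{equation}\label{form}
\gamma=f(H_V)-\theta|\varphi\ra\la\varphi| .
\end{equation}

$(ii)$ If $f(-\Delta)=\Pi_\mu$, then $\gamma-\Pi_\mu\in\cK_\mu$. If also $\widehat w$ is bounded, $\gamma$ is an orthogonal projection.

$(iii)$ If $w$ is a finite measure and $f$ agrees on $[0,\infty)$ with a Schwartz function, then $\gamma-f(-\Delta)$ is trace class.
\end{theorem}

For the NLS system we can locate the threshold at which holes of small amplitude appear.

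\begin{theorem}[Sharp threshold]\label{thm:sharp}
Let $d=2$ and $\mu>0$.

$(i)$ If $g>g_*$, then \eqref{NLS} has hole states $Q_n$ with $\rho_{Q_n}\ne0$ such that
\[
\sup_n\mathcal E(Q_n)<\infty\qquad\text{and}\qquad\|\rho_{Q_n}\|_{H^s}\to0\quad\text{for every }s\ge0 .
\]

$(ii)$ If $0<g<g_*$, then for every $M$ there is $\varepsilon>0$ such that $Q=0$ is the only hole state with $\mathcal E(Q)\le M$ and $\|\rho_Q\|_2\le\varepsilon$.
\end{theorem}

At weak coupling, no restriction on the size is needed.

\begin{theorem}[Rigidity at weak coupling]\label{thm:rigid}
Let $d=2,3$, and let $Q\in\cK_\mu$ be a stationary solution of \eqref{NLS}.

$(i)$ If $H_V$ has no positive eigenvalue, then $Q$ is a hole state. This is always the case for $d=3$, and it is the case for $d=2$ if $\rho_Q$ is radial or belongs to $L^{3/2}$.

$(ii)$ Suppose that $d=2$ and $g<K_2$, or that $d=3$ and $g\sqrt\mu<(6\pi^2)^{1/3}K_3$. If $Q$ is a hole state, then $Q=0$. The conditions hold for $g\le4$ and for $g\sqrt\mu\le27$, respectively.
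\end{theorem}

\begin{corollary}[Failure of return to equilibrium]\label{cor}
Let $d=2$.

$(i)$ For $g>g_*$, there are data in the energy space, with arbitrarily small nonzero density $\rho_{Q_0}$, for which the global solution of \eqref{NLS} is constant in time. For $g>g_{\GN}$ there is also a constant solution $Q_0$ with $\rho_{Q_0}\ne0$ such that $\Pi_\mu+Q_0$ is a projection.

$(ii)$ The Coulomb gas, $w=\alpha/|x|$, has an inhomogeneous stationary solution with $\rho_\gamma-\rho_f\in L^2$ for every $\alpha>0$, at every density and every temperature.

$(iii)$ For each Fermi--Dirac, Bose--Einstein or Boltzmann distribution $f$, there is a Schwartz potential with $\widehat w\ge0$ for which all small perturbations of $f(-\Delta)$ in $\gS^{4/3}$ scatter, while some nonzero trace class perturbation is stationary.
\end{corollary}

\begin{proof}
For $(i)$, use Theorems \ref{thm:exist} and \ref{thm:sharp}. By Lemma \ref{lem:reg}, hole states belong to the uniqueness class of \cite{CHP1}. For $(ii)$, condition \eqref{annulus} holds for small $\lambda$. For $(iii)$, take a radial $0\le\widehat w\in C_c^\infty(\R^2\setminus\{0\})$ satisfying \eqref{annulus}. Since $f'<0$ on $(0,\infty)$, $\widehat w\ge0$ and $\widehat w(0)=0$, the small data scattering theorem \cite[Theorem 1]{LS2} applies. So does Theorem \ref{thm:exist}$(iii)$.
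\end{proof}

\begin{remark}
The states of Theorem \ref{thm:sharp}$(i)$ are small in density but not in energy. Theorem \ref{thm:rigid} covers the normalization $g=\mu=1$ of \cite{CHP1}, but it only excludes stationary obstructions. We do not prove that solutions relax at weak coupling. We also leave open the stability of the holes, and the existence of large hole states for $K_2\le g\le g_*$.
\end{remark}

The proofs are organized as follows.

{\bf Step 1.} After some preliminaries in Section \ref{sec:sea}, we prove in Section \ref{sec:screen} that the response of the sea is asymptotically linear at high density, along any weakly convergent sequence of potentials in $L^2$. The Fermi level lies in the continuous spectrum, so we avoid perturbation series and use a commutator identity.

{\bf Step 2.} In Section \ref{sec:exist} we maximize over $V$ the binding energy of a hole minus the cost of the potential. Step 1 shows that the supremum is positive. The functional is coercive, although the formal limit is mass-critical, because the sea can refill a concentrated hole.

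{\bf Step 3.} Section \ref{sec:rigid} derives Theorem \ref{thm:rigid} from \eqref{LT}.

{\bf Step 4.} In Section \ref{sec:sharp} we prescribe the sum of the lowest $N$ eigenvalues and minimize the cost. The occupation of the holes appears as a Lagrange multiplier, which is less than one when $g>g_*$. The converse follows from Step 1 and a virial identity.

\section{The Fermi sea in an external potential}\label{sec:sea}

Except in Section \ref{sec:rigid}, we now take $d=2$. For $Q\in\cK_\mu$ we have
\begin{equation}\label{basic}
\|A^{1/2}Q\|_{\gS^2}^2\le T_\mu(Q),\qquad \|\rho_Q\|_2^2\le C\,T_\mu(Q),
\end{equation}
with $C$ independent of $\mu$. The first bound follows from $Q^2\le Q^{++}-Q^{--}$, and the second is \cite[Theorem 2.1]{FLLS}. In particular $\Pi_\mu+Q$ maps $L^2$ into $H^1$. If $Z$ is self-adjoint of finite rank with range in $H^1$, and $0\le\Pi_\mu+Q+Z\le1$, then
\begin{equation}\label{finite}
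T_\mu(Q+Z)=T_\mu(Q)+\Tr(-\Delta-\mu)Z ,
\end{equation}
in the sense of quadratic forms. Finally, the dilation $V^\lambda=\lambda^2V(\lambda\,\cdot)$ satisfies
\begin{equation}\label{scale}
\|V^\lambda\|_2=\lambda\|V\|_2,\qquad G_\mu(V^\lambda)=\lambda^2G_{\mu/\lambda^2}(V).
\end{equation}

\begin{lemma}\label{lem:comp}
$(i)$ If $W$ is a Schwartz function, $Q\in\cK_\mu$ and $\Lambda\ge2\mu$, then
\[
\Big|\int W\rho_Q-\Tr(\Pi_\Lambda W\Pi_\Lambda Q)\Big|\le C_W\big(\Lambda^{-1}T_\mu(Q)+\Lambda^{-1/4}T_\mu(Q)^{1/2}\big).
\]
$(ii)$ If $T_\mu(Q_n)$ is bounded, then along a subsequence $Q_n$ converges weakly to some $Q\in\cK_\mu$, with $T_\mu(Q)\le\liminf T_\mu(Q_n)$ and $\rho_{Q_n}\wto\rho_Q$ in $L^2$.
\end{lemma}

\begin{proof}
Let $\gamma=\Pi_\mu+Q$. Then $\Pi_\Lambda^+Q=\Pi_\Lambda^+\gamma$, and
\[
\|\Pi_\Lambda^+\gamma\|_{\gS^2}^2\le\Tr\Pi_\Lambda^+\gamma\Pi_\Lambda^+\le2\Lambda^{-1}T_\mu(Q).
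\]
This bounds the contribution of $\Pi_\Lambda^+Q\Pi_\Lambda^+$. For the two mixed blocks we use in addition
\[
\|\Pi_\Lambda W\Pi_\Lambda^+\|_{\gS^2}^2\lesssim\int|\widehat W(k)|^2\,\big|\{q:|q|^2\le\Lambda<|q+k|^2\}\big|\,dk\le C_W\Lambda^{1/2}.
\]
This proves $(i)$. In $(ii)$, the bound on $T_\mu(Q)$ is Fatou's lemma. The densities are bounded in $L^2$ by \eqref{basic}, and $(i)$ identifies their limit, since $\Pi_\Lambda W\Pi_\Lambda$ is trace class.
\end{proof}

\begin{lemma}\label{lem:sea}
Let $V\in L^2$, and let $Q$ be a filled sea in $V$.

$(i)$ $G_\mu(V)+T_\mu(Q)+\|\rho_Q\|_2^2\le C\|V\|_2^2$, uniformly in $\mu$.

$(ii)$ $\gamma=\Pi_\mu+Q$ commutes with $H_V$, and $\one(H_V<\mu)\le\gamma\le\one(H_V\le\mu)$.

$(iii)$ $G_\mu$ is convex and continuous on $L^2$, and its subdifferential at $V$ is the set of $-\rho_Q$ with $Q$ a filled sea in $V$. In particular, $G_\mu$ is G\^ateaux differentiable at $V$ if $\mu$ is not an eigenvalue of $H_V$.
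\end{lemma}

\begin{proof}
$(i)$ follows from $T_\mu(Q)\le-\int V\rho_Q$ and \eqref{basic}.

$(ii)$ Compare $\gamma$ with $e^{tB}\gamma e^{-tB}$, where $B=|u\ra\la v|-|v\ra\la u|$ and $u,v\in H^1$. By \eqref{finite}, the derivative at $t=0$ gives $\Tr H_V[B,\gamma]=0$. Replacing $u$ by $iu$, we obtain $\la\gamma u,H_Vv\ra=\la u,H_V\gamma v\ra$ as forms, so $\gamma$ commutes with $H_V$. For $\|u\|_2\le1$, the operators $\gamma-|\gamma u\ra\la\gamma u|$ and $\gamma+|(1-\gamma)u\ra\la(1-\gamma)u|$ are also admissible. Hence $\gamma^2(H_V-\mu)\le0$ and $(1-\gamma)^2(H_V-\mu)\ge0$, which gives the claim.

$(iii)$ $G_\mu$ is a locally bounded supremum of affine functions. The set $\mathcal D$ of the functions $-\rho_Q$ is convex, weakly compact by Lemma \ref{lem:comp}, and contained in $\partial G_\mu(V)$. For $W\in L^2$ and $t>0$,
\[
t^{-1}\big(G_\mu(V+tW)-G_\mu(V)\big)\le-\int W\rho_{Q_{\mu,V+tW}} .
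\]
As $t\downarrow0$, any weak limit of $Q_{\mu,V+tW}$ is a filled sea in $V$, by Lemma \ref{lem:comp}. So the directional derivatives of $G_\mu$ are bounded by the support function of $\mathcal D$, and $\partial G_\mu(V)=\mathcal D$.
\end{proof}

We also need two standard facts about Schr\"odinger operators.

\begin{lemma}\label{lem:radial}
If $V\in L^2(\R^2)$ is radial, then $H_V$ has no positive eigenvalue.
\end{lemma}

\begin{proof}
Otherwise, separation of variables gives a nonzero $u\in H^1(1,\infty)$ with $-u''+(V+cr^{-2})u=Eu$ and $E>0$. The function $y=|u'|^2+E|u|^2$ satisfies $|y'|\le E^{-1/2}|V+cr^{-2}|\,y$. By the Cauchy--Schwarz inequality, $\int_1^r|V(s)|\,ds\lesssim\sqrt{\log r}$. Hence $y(r)\gtrsim e^{-C\sqrt{\log r}}$, which is not integrable.
\end{proof}

\begin{lemma}\label{lem:res}
Let $V_n$ be the sum of a sequence converging weakly in $L^2$ and a sequence converging weakly in $L^4$, and let $V$ be its limit. For large $b$, the resolvents $R_n=(H_{V_n}+b)^{-1}$ converge strongly to $R=(H_V+b)^{-1}$, and $R_n\psi\to R\psi$ in $\gS^2$ for every multiplication operator $\psi\in L^2$. Consequently, a weak limit of operators commuting with $H_{V_n}$ commutes with $H_V$.
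\end{lemma}

\begin{proof}
Let $R_0=(-\Delta+b)^{-1}$, with $b$ so large that $\|R_0V_n\|\le\frac12$ for all $n$. For $u\in C_c^\infty$, the functions $V_nu$ have a fixed compact support and converge weakly in $L^2$. Thus $R_0V_n\to R_0V$ strongly. Now use $R_n=(1+R_0V_n)^{-1}R_0$ and $R_0\psi\in\gS^2$.
\end{proof}

\section{Screening at high density}\label{sec:screen}

By \eqref{scale}, slowly varying potentials correspond to the limit $\mu\to\infty$. The following proposition is the main tool of the paper.

\begin{proposition}[Linear screening]\label{prop:screen}
Let $\mu_n\to\infty$ and $V_n\wto V$ in $L^2(\R^2)$. Let $Q_n\in\cK_{\mu_n}$ be a filled sea in $V_n$. Then
\begin{equation}\label{screen}
\rho_{Q_n}\wto-\frac V{4\pi}\quad\text{in }L^2 .
\end{equation}
Moreover,
\begin{equation}\label{Glimit}
\lim_{\mu\to\infty}G_\mu(V)=\frac{\|V\|_2^2}{8\pi}\le\liminf_{n\to\infty}G_{\mu_n}(V_n).
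\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sea}, $T_{\mu_n}(Q_n)$ and $\|\rho_{Q_n}\|_2$ are bounded. So it suffices to test \eqref{screen} against a real $W$ with $\widehat W\in C_c^\infty(\R^2\setminus\{0\})$. We write $\mu=\mu_n$, $Q=Q_n$ and $U=V_n$. Constants may depend on $W$ and on $\sup\|V_n\|_2$.

\textit{Step 1: a commutator identity.} Let $W_0=\Pi_{2\mu}W\Pi_{2\mu}$. By Lemma \ref{lem:comp}$(i)$, $\int W\rho_Q=\Tr W_0Q+o(1)$. Define the trace class operators
\[
B=\frac1{2i}\int_\R\operatorname{sgn}(t)e^{-|t|}e^{-it\Delta}W_0e^{it\Delta}dt,\qquad
\overline W=\frac12\int_\R e^{-|t|}e^{-it\Delta}W_0e^{it\Delta}dt .
\]
In momentum space, with $\omega=|p|^2-|q|^2$, their kernels are that of $W_0$ multiplied by $\beta(\omega)=\omega/(1+\omega^2)$ and by $1/(1+\omega^2)$. Hence $B^*=-B$ and $[-\Delta,B]=W_0-\overline W$.

The operator $H_U\Pi_{2\mu}$ is bounded, and $\Pi_\mu+Q$ commutes with $H_U$. Therefore $\Tr[H_U,B](\Pi_\mu+Q)=0$. Since also $\Tr[-\Delta,B]\Pi_\mu=0$, we obtain
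\begin{equation}\label{identity}
\Tr W_0Q=-\Tr U[B,\Pi_\mu]+\Tr\overline WQ-\Tr[U,B]Q .
\end{equation}

\textit{Step 2: the main term.} For large $\mu$, the cutoff $\Pi_{2\mu}$ does not affect $[B,\Pi_\mu]$, because $\widehat W$ has compact support. As $\beta$ is odd, the density of $[B,\Pi_\mu]$ has Fourier transform $\chi_\mu\widehat W$, where
\[
\chi_\mu(k)=\frac2{(2\pi)^2}\int_{|q|^2\le\mu}\beta(2q\cdot k+|k|^2)\,dq .
\]
We have $\beta(\omega)=\operatorname{Re}(\omega+i)^{-1}$. With $z=(|k|^2+i)/2|k|$, it follows that
\[
\chi_\mu(k)=\frac1{2\pi^2|k|}\operatorname{Re}\int_{-\sqrt\mu}^{\sqrt\mu}\frac{\sqrt{\mu-s^2}}{s+z}\,ds
=\frac{\operatorname{Re}\big(z-i\sqrt{\mu-z^2}\big)}{2\pi|k|}=\frac1{4\pi}+O(\mu^{-1/2}),
\]
uniformly on the support of $\widehat W$. Thus $\Tr U[B,\Pi_\mu]\to\frac1{4\pi}\int VW$.

\textit{Step 3: the error terms.} Fix $\delta\in(0,1)$, and let $P=\one(A\le\delta)$, $P^\perp=1-P$ and $a=\max(A,\delta)$. The density of $P$ is $\delta/2\pi$. For a trace class operator $X$, write
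\[
\Tr XQ=\Tr(XP^\perp Q)+\Tr(XPQP^\perp)+\Tr(PXPQ).
\]
By \eqref{basic} and $\|Q\|\le1$,
\begin{equation}\label{XQ}
|\Tr XQ|\le2T_\mu(Q)^{1/2}\|Xa^{-1/2}\|_{\gS^2}+\|PXP\|_{\gS^1}.
\end{equation}
Integrating first in the direction of $q$, we see that
\begin{equation}\label{fast}
\int_{\operatorname{supp}\widehat W}\frac{dk}{1+(2q\cdot k+|k|^2)^2}\lesssim\la q\ra^{-1}.
\end{equation}
Set
\[
\varepsilon_\mu^2=\int_{|q|^2\le2\mu}\frac{dq}{\la q\ra\max(||q|^2-\mu|,\delta)}\lesssim\frac{1+\log(\mu/\delta)}{\sqrt\mu}.
\]
Both $\beta(\omega)^2$ and $(1+\omega^2)^{-2}$ are at most $(1+\omega^2)^{-1}$. So \eqref{fast} gives
\[
\|\overline Wa^{-1/2}\|_{\gS^2}+\|Ba^{-1/2}\|_{\gS^2}\lesssim\varepsilon_\mu .
\]
By \eqref{fast} and the Cauchy--Schwarz inequality in $k$, the image of the plane wave $e^{iq\cdot x}$ under $B$ is bounded pointwise by $C\la q\ra^{-1/2}\one(|q|^2\le2\mu)$. Hence
\[
\|UBa^{-1/2}\|_{\gS^2}\lesssim\|U\|_2\,\varepsilon_\mu .
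\]
On the shell, we have
\[
\|P\overline WP\|_{\gS^1}\le\|PWP\|_{\gS^1}\le\frac\delta{2\pi}\|W\|_1,\qquad
\|PUBP\|_{\gS^1}\le\|PU\|_{\gS^2}\|BP\|_{\gS^2}\lesssim\varepsilon_\mu .
\]
Finally, $\Tr[U,B]Q=2\operatorname{Re}\Tr UBQ$. By \eqref{XQ}, the last two terms of \eqref{identity} are $O(\delta+\varepsilon_\mu)$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{screen}.

\textit{Step 4: the energy.} Let $V_{n,t}=V_n-V+tV$, so that $V_{n,t}\wto tV$. By Lemma \ref{lem:sea}, \eqref{screen} and dominated convergence,
\[
G_{\mu_n}(V_n)-G_{\mu_n}(V_n-V)=-\int_0^1\!\int V\rho_{Q_{\mu_n,V_{n,t}}}\,dx\,dt\to\frac{\|V\|_2^2}{8\pi}.
\]
Since $G_\mu\ge0$ and $G_\mu(0)=0$, this gives both parts of \eqref{Glimit}.
\end{proof}

\section{Existence of self-trapped holes (Theorem \ref{thm:exist})}\label{sec:exist}

\subsection{Bounded interactions}
Suppose first that $\widehat w$ is bounded. Define
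\[
e(V)=\sup_{\|u\|_2\le1}\big(-\la u,H_Vu\ra\big),\qquad G_f(V)=\int G_\mu(V)\,dm(\mu).
\]
Both functions are nonnegative, convex and continuous on $L^2$. If $V$ is radial and $e(V)>0$, then $-e(V)$ is a simple eigenvalue with a positive radial eigenfunction. We maximize
\[
J(\sigma)=\theta e(V)-G_f(V)-\tfrac12\|\sigma\|_2^2,\qquad V=\widehat w^{1/2}(-i\nabla)\sigma,
\]
over real radial $\sigma\in L^2$.

\textit{Step 1: the supremum is positive.} Let $u$ be a normalized radial optimizer for $K_{\GN}$, and let $V=-2K_{\GN}u^2$. Then
\[
e(V)\ge K_{\GN}\|u\|_4^4=\frac{\|V\|_2^2}{4K_{\GN}}=\Big(\frac1{8\pi}+\frac1{2g_{\GN}}\Big)\|V\|_2^2 .
\]
By continuity, there are $r_0>1$ and a real radial $V_0$, with $\widehat V_0$ supported in $\{r_0^{-1}\le|k|\le r_0\}$, such that $e(V_0)>(\frac1{8\pi}+\frac1{2g_0})\|V_0\|_2^2$. Take $\sigma=\widehat w^{-1/2}(-i\nabla)V_0^\lambda$. By \eqref{annulus} and \eqref{scale},
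\[
\lambda^{-2}J(\sigma)\ge\theta e(V_0)-\int G_{\mu/\lambda^2}(V_0)\,dm(\mu)-\frac\theta{2g_0}\|V_0\|_2^2 .
\]
As $\lambda\to0$, the integral tends to $\theta\|V_0\|_2^2/8\pi$, by \eqref{Glimit} and Lemma \ref{lem:sea}$(i)$. We choose $\lambda_0$ so that the right side is positive for all $\lambda\le\lambda_0$. Thus
\begin{equation}\label{positive}
\sup J\ge c_0>0,
\end{equation}
where $c_0$ depends only on $f$, $g_0$ and $\lambda$.

\textit{Step 2: coercivity.} Let $u\in H^1$ with $\|u\|_2\le1$. Put $u^+=\Pi_\mu^+u$ and $\nu=|u^+|^2-|u|^2$. The trial state $Q=|u^+\ra\la u^+|$ in \eqref{G} gives
\[
G_\mu(V)\ge-\la u^+,H_Vu^+\ra\ge-\la u,H_Vu\ra-\int V\nu .
\]
We have $|\nu|\le|\Pi_\mu u|(|u|+|u^+|)$ and $\|\Pi_\mu u\|_\infty\le(\mu/4\pi)^{1/2}$. Hence $\|\nu\|_1\le2$ and $\|\nu\|_2\le\sqrt\mu$, and so
\[
\Big|\int V\nu\Big|\lesssim\|\sigma\|_2\Big(\int\widehat w|\widehat\nu|^2\Big)^{1/2}\lesssim(1+\mu)^{1/2}\|\sigma\|_2 .
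\]
Taking the supremum over $u$ and integrating against $m$, we find
\begin{equation}\label{coercive}
J(\sigma)\le C\|\sigma\|_2-\tfrac12\|\sigma\|_2^2,
\end{equation}
where $C$ depends only on $f$ and $C_0$.

\textit{Step 3: a maximizer.} By \eqref{coercive}, a maximizing sequence has a weakly convergent subsequence, $\sigma_n\wto\sigma$, and then $V_n\wto V$ in $L^2$. By \eqref{positive}, $e(V_n)>0$ for large $n$. The ground states of $H_{V_n}$ are radial and bounded in $H^1$, hence relatively compact in $L^4$. Therefore $\limsup e(V_n)\le e(V)$. The function $G_f$ is weakly lower semicontinuous. So $\sigma$ is a maximizer, and $e(V)\ge c_0/\theta$. Let $\varphi$ be the normalized ground state of $H_V$.

\textit{Step 4: the Euler--Lagrange equation.} By Lemma \ref{lem:radial}, no $\mu>0$ is an eigenvalue of $H_V$. By Lemma \ref{lem:sea} and dominated convergence, $G_f$ is G\^ateaux differentiable at $V$. Its gradient is $-\rho'$, where
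\[
\rho'=\int\rho_{Q_{\mu,V}}\,dm(\mu)=\rho_{f(H_V)}-\rho_f
\]
is a radial function in $L^2$. Also $e(V+tW)\ge e(V)-t\int W\varphi^2$ for all real $t$. Varying $\sigma$ in both directions, we conclude that
\begin{equation}\label{EL}
\sigma=\widehat w^{1/2}(-i\nabla)(\rho'-\theta\varphi^2),\qquad\text{and hence}\qquad V=w*(\rho'-\theta\varphi^2).
\end{equation}
Define $\gamma$ by \eqref{form}. Since $f(H_V)\varphi=\theta\varphi$, we have $0\le\gamma\le\theta$. The operator $\gamma$ commutes with $H_V$, and \eqref{EL} says that it is a stationary solution. Its density is not constant because $V\ne0$.

If $m=\delta_\mu$, then $\gamma$ is a projection, and $\gamma-\Pi_\mu=Q_{\mu,V}-|\varphi\ra\la\varphi|\in\cK_\mu$. This proves the theorem for bounded $\widehat w$, except for $(iii)$.

\subsection{Long range interactions}
In general, we apply the above to $\widehat w_n=\min(\widehat w,n)$ with $n\ge g_0/\theta$. This gives $\sigma_n$, $V_n$, $\varphi_n$, $\gamma_n$ and $\rho_n=\rho_{\gamma_n}-\rho_f$. The bounds \eqref{positive} and \eqref{coercive} are uniform in $n$, so we may assume $\sigma_n\wto\sigma$ in $L^2$. Split $V_n$ at frequency one, and use $\dot H^{1/2}\subset L^4$ for the low frequencies. Then $V_n$ converges to $V=\widehat w^{1/2}(-i\nabla)\sigma$ in the sense of Lemma \ref{lem:res}.

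The radial functions $\varphi_n$ are bounded in $H^1$. Along a subsequence they converge to some $\varphi$ in $L^{8/3}\cap L^4$. Therefore
\[
\int V\varphi^2=\lim\int V_n\varphi_n^2\le-c_0/\theta,
\]
and $V\neq0$. Next, \eqref{G} and \eqref{EL} give
\begin{equation}\label{Tbound}
\int T_\mu(Q_{\mu,V_n})\,dm(\mu)\le-\int V_n(\rho_n+\theta\varphi_n^2)=-\|\sigma_n\|_2^2-\theta\int V_n\varphi_n^2\le C .
\end{equation}
By \eqref{basic}, $\rho_n$ is bounded in $L^2$.

With the notation of Lemma \ref{lem:res}, write $\gamma_n=R_n\Gamma_nR_n$. The operators $\Gamma_n$ are uniformly bounded, because $E^2f(E)$ is bounded for $E\ge0$. Along a subsequence, $\Gamma_n\wto\Gamma$. By Lemma \ref{lem:res}, $\gamma_n$ converges weakly to $\gamma=R\Gamma R$, which commutes with $H_V$, and $\Tr\psi\gamma_n\psi\to\Tr\psi\gamma\psi$ for real $\psi\in C_c^\infty$. Hence $\rho_n\wto\rho=\rho_\gamma-\rho_f$ in $L^2$. Passing to the limit in \eqref{EL} at frequencies away from zero, we get $\widehat\sigma=\widehat w^{1/2}\widehat\rho$. So $V=w*\rho$, $\rho\ne0$, and $\int\widehat w|\widehat\rho|^2<\infty$.

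If $m=\delta_\mu$, then \eqref{Tbound}, \eqref{finite} and Lemma \ref{lem:comp} give $\gamma-\Pi_\mu\in\cK_\mu$.

\subsection{Localization at positive temperature}
It remains to prove $(iii)$. Let $F$ be a real Schwartz function equal to $f$ on $[0,\infty)$, and let $E_j$ be the negative eigenvalues of $H_V$. By the Lieb--Thirring inequality,
\[
\|f(H_V)-F(H_V)\|_{\gS^1}\le\|F'\|_\infty\sum_j|E_j|<\infty .
\]
The Helffer--Sj\"ostrand formula gives $F(E)=\int(E-z)^{-1}d\tau(z)$, for a complex measure $\tau$ on $\mathbb C\setminus\R$ such that $\la z\ra^2(|\operatorname{Im}z|^{-2}+|\operatorname{Im}z|^{-3})$ is $|\tau|$-integrable. Let $r_z=(-\Delta-z)^{-1}$. Then $\|r_z\psi\|_{\gS^2}\lesssim\la z\ra|\operatorname{Im}z|^{-1}\|\psi\|_2$, and
\begin{equation}\label{HS}
F(H_V)-F(-\Delta)=-\int r_zVr_z\,d\tau+\int r_zV(H_V-z)^{-1}Vr_z\,d\tau .
\end{equation}
The last term is trace class, since $V\in L^2$. The first term on the right has density $-\chi*V$. Here $\chi(x)=\int r_z(x)^2d\tau(z)$ belongs to $L^1$, and $r_z(x)$ denotes the convolution kernel of $r_z$. The symbol of $\chi$ is
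\[
\widehat\chi(k)=-\frac1{(2\pi)^2}\int\frac{f(|q+k|^2)-f(|q|^2)}{|q+k|^2-|q|^2}\,dq\ge0 .
\]
Thus \eqref{EL} implies $V+w*\chi*V\in L^1$. Since $w*\chi\in L^1$ and $1+\widehat w\widehat\chi\ge1$, Wiener's lemma gives $V\in L^1$. Then $r_z|V|^{1/2}\in\gS^2$, so the first term on the right of \eqref{HS} is also trace class. This completes the proof of Theorem \ref{thm:exist}. \qed

\section{Rigidity at weak coupling (Theorem \ref{thm:rigid})}\label{sec:rigid}

In this section $d=2,3$. We first check that $V=g\rho_Q\in L^{1+d/2}$ for $d=3$. Let $\gamma=\Pi_\mu+Q$. Then $\rho_\gamma\le C+2\rho_{\Pi_{2\mu}^+\gamma\Pi_{2\mu}^+}$. The last density is in $L^3$, by the Sobolev inequality, because $\Pi_{2\mu}^+\gamma\Pi_{2\mu}^+$ has finite kinetic energy. Together with $\rho_Q\in L^2$, this gives $V\in L^2\cap L^3$.

\begin{lemma}\label{lem:holes}
Every hole state \eqref{hole} satisfies
\[
\max\Big\{\frac{\|V\|_2^2}g,\ \Tr(-\Delta)\eta\Big\}\le\int V_-\rho_\eta\le K_d^{-d/2}\int V_-^{1+d/2}.
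\]
\end{lemma}

\begin{proof}
Since $Q'$ is a filled sea, $\int V\rho_{Q'}\le0$. Hence $\|V\|_2^2/g=\int V\rho_Q\le\int V_-\rho_\eta$.

The operator $\eta$ commutes with $H_V$, by Lemma \ref{lem:sea}$(ii)$, whose proof is the same for $d=3$. Let $(e_j)$ be an orthonormal basis of the range of $\one(H_V\le0)$ consisting of eigenfunctions, and let $v_j=\eta^{1/2}e_j$. Then $\eta=\sum|v_j\ra\la v_j|$, and $\la v_j,H_Vv_j\ra\le0$. For a finite partial sum $\eta'$, \eqref{LT} gives
\[
K_d\|\rho_{\eta'}\|_{1+2/d}^{1+2/d}\le\Tr(-\Delta)\eta'\le\int V_-\rho_{\eta'}\le\|V_-\|_{1+d/2}\|\rho_{\eta'}\|_{1+2/d}.
\]
So $\|\rho_{\eta'}\|_{1+2/d}\le(\|V_-\|_{1+d/2}/K_d)^{d/2}$. The lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
$(i)$ The operator $Z=\gamma-\one(H_V\le\mu)$ commutes with $H_V$. Let $F\in C_c((0,\infty)\setminus\{\mu\})$ be real, and let $F_1=F\one_{(-\infty,\mu]}$, which is also continuous. Then
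\[
ZF(H_V)=QF(-\Delta)+\gamma\big(F(H_V)-F(-\Delta)\big)-\big(F_1(H_V)-F_1(-\Delta)\big).
\]
The first term is compact because $A^{1/2}Q\in\gS^2$. The other two are compact because $V$ is relatively compact with respect to $-\Delta$. So $ZF(H_V)$ is compact, self-adjoint and commutes with $H_V$. If it were nonzero, one of its finite-dimensional eigenspaces would contain an eigenfunction of $H_V$ with positive eigenvalue.

In the absence of positive eigenvalues we thus get $Z\one(H_V>0)=0$. Then \eqref{hole} holds with $Q'=Q_{\mu,V}$ and $\eta=(1-\gamma)\one(H_V\le0)$. By Koch and Tataru \cite{KT}, there are no positive eigenvalues if $V\in L^{(d+1)/2}(\R^d)$ and $d\ge2$. The radial case is Lemma \ref{lem:radial}.

$(ii)$ For $d=2$, Lemma \ref{lem:holes} gives $\|V\|_2^2\le gK_2^{-1}\|V\|_2^2$. For $d=3$, the positivity of $\gamma$ gives $V_-\le g\mu^{3/2}/6\pi^2$, and so
\[
\|V\|_2^2\le\Big(\frac{g^3\mu^{3/2}}{6\pi^2K_3^3}\Big)^{1/2}\|V\|_2^2 .
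\]
In both cases $V=0$, and then $Q'=\eta=0$. The numerical conditions follow from \cite{FHJN}.
\end{proof}

\section{The sharp threshold (Theorem \ref{thm:sharp})}\label{sec:sharp}

Let $d=2$ and $\kappa=\frac1g+\frac1{4\pi}$. Then $g>g_*$ is equivalent to $\kappa<1/(2K_2)$, and $g<g_*$ to $\kappa>1/(2K_2)$. A dilation maps hole states at chemical potential $\mu$ to hole states at $\lambda^2\mu$, with the same $g$. It multiplies $T_\mu(Q)$ and $\|\rho_Q\|_2^2$ by $\lambda^2$.

\subsection{A compactness lemma}
Let $S_N(V)$ be the sum of the absolute values of the $N$ lowest negative eigenvalues of $H_V$, or of all of them if there are fewer. Let
\[
L_N=\sup_{V\ne0}\frac{S_N(V)}{\|V\|_2^2},\qquad L_0=0 .
\]
By the duality between \eqref{LT} and the bound on the sum of eigenvalues, $L_N$ increases to $1/(4K_2)$. The next lemma is a variant of the bubble decomposition of Frank, Gontier and Lewin \cite[Theorem 1]{FGL}. We include a direct proof.

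\begin{lemma}\label{lem:C}
Suppose that $0<\delta<1/N$ and $(1+\delta)L_{N-1}<L_N$. Let
\[
\mathcal C=\{V\in L^2:\ S_N(V)\ge1,\ L_N\|V\|_2^2\le1+\delta\}.
\]
After translations, every sequence in $\mathcal C$ has a subsequence converging weakly to an element of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $V_n\in\mathcal C$. Let $u_{n,1},\dots,u_{n,N}$ be orthonormal eigenfunctions for the eigenvalues in $S_N(V_n)$, completed by zeros if necessary. They are bounded in $H^1$, by the Gagliardo--Nirenberg inequality. The lowest eigenvalue is at most $-1/N$, so $\|u_{n,1}\|_4\gtrsim1$. By Lions' lemma \cite{Li}, after translations and extraction, $V_n\wto V$ in $L^2$ and $u_{n,j}\wto u_j$ in $H^1$, with $u_1\neq0$. Then $u_1$ is an eigenfunction of $H_V$ with eigenvalue at most $-1/N$. Hence
\begin{equation}\label{nonvanish}
L_N\|V\|_2^2\ge1/N .
\end{equation}

Put $Y_n=V_n-V$, $v_{n,j}=u_{n,j}-u_j$, and
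\[
\eta=\sum_j|u_j\ra\la u_j|,\qquad\zeta_n=\sum_j|v_{n,j}\ra\la v_{n,j}|,\qquad t=\Tr\eta .
\]
The Gram matrix of $(u_{n,j})_j$ is the sum of those of $(u_j)_j$ and $(v_{n,j})_j$, up to $o(1)$. Hence $\eta\le1$, $\zeta_n\le1+o(1)$ and $\Tr\zeta_n\le N-t+o(1)$. In $L^2$, $\overline{u_j}v_{n,j}\to0$ strongly and $|v_{n,j}|^2\wto0$. Therefore
\[
1\le S_N(V_n)=-\Tr H_V\eta-\Tr H_{Y_n}\zeta_n+o(1)\le S_t(V)+S_{N-t}(Y_n)+o(1).
\]
Here $S_t$ is defined by linear interpolation between integers, and the last step is the variational principle. The right side is affine in $t$ between consecutive integers. So, along a subsequence, there is an integer $0\le l\le N$ with
\[
1\le S_l(V)+S_{N-l}(Y_n)+o(1).
\]
Recall that $\|V\|_2^2+\|Y_n\|_2^2\le(1+\delta)/L_N+o(1)$. If $0<l<N$, we get $1\le(1+\delta)L_{N-1}/L_N$. If $l=0$, we get $1\le1+\delta-1/N$, by \eqref{nonvanish}. Both are false. Hence $l=N$, and $V\in\mathcal C$.
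\end{proof}

\subsection{Existence above the threshold}
Suppose that $g>g_*$. Let $N$ be the smallest integer with $\kappa<2L_N$. Then $L_{N-1}<L_N$, and we fix $\delta$ and $\mathcal C$ as in Lemma \ref{lem:C}. By scaling, the infimum of $L_N\|V\|_2^2$ on $\mathcal C$ equals $1$. By the lemma, it is attained at some $V_*$.

Take any sequence $\mu_n\to\infty$. The functional
\[
\mathcal G_n(V)=G_{\mu_n}(V)+\frac1{2g}\|V\|_2^2
\]
is convex, continuous and translation invariant. By Lemma \ref{lem:C}, it has a minimizer $V_n$ on $\mathcal C$, and we may assume that $V_n\wto V\in\mathcal C$. By \eqref{Glimit},
\[
\frac{\|V\|_2^2}{8\pi}+\limsup\frac{\|V_n\|_2^2}{2g}\le\lim\mathcal G_n(V_*)=\frac\kappa{2L_N}\le\frac\kappa2\|V\|_2^2 .
\]
It follows that $V_n\to V$ strongly and $L_N\|V\|_2^2=1$. In particular, $L_N\|V_n\|_2^2<1+\delta$ for large $n$.

Let $\eta_n$ be a projection of rank at most $N$ onto eigenfunctions of $H_{V_n}$ with negative eigenvalues, such that $-\Tr H_{V_n}\eta_n=S_N(V_n)$. The half-space
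\[
\{U\in L^2:\ -\Tr H_U\eta_n\ge1\}
\]
contains $V_n$, and near $V_n$ it is contained in $\mathcal C$. By convexity, $V_n$ minimizes $\mathcal G_n$ on the whole half-space. So there is a multiplier $h_n\ge0$ with $-h_n\rho_{\eta_n}\in\partial\mathcal G_n(V_n)$. By Lemma \ref{lem:sea}$(iii)$, this means that
\begin{equation}\label{KKT}
V_n=g\big(\rho_{Q_n'}-h_n\rho_{\eta_n}\big)
\end{equation}
for some filled sea $Q_n'$ in $V_n$.

We now compute the limit of $h_n$. Let $y_n=-\int V_n\rho_{\eta_n}$. For every $t>0$,
\[
1+(t-1)y_n\le-\Tr H_{tV_n}\eta_n\le L_Nt^2\|V_n\|_2^2=t^2+o(1).
\]
Letting $t\to1$ from both sides shows that $y_n\to2$. Pairing \eqref{KKT} with $V_n$, and using \eqref{screen} and the strong convergence of $V_n$, we obtain
\[
h_ny_n=\frac{\|V_n\|_2^2}g-\int V_n\rho_{Q_n'}\to\kappa\|V\|_2^2=\frac\kappa{L_N}.
\]
Therefore
\[
h_n\to\frac\kappa{2L_N}<1 .
\]

For large $n$, Lemma \ref{lem:sea}$(ii)$ gives $0\le h_n\eta_n\le\Pi_{\mu_n}+Q_n'$. Hence $Q_n=Q_n'-h_n\eta_n$ belongs to $\cK_{\mu_n}$. By \eqref{KKT}, it is a hole state with potential $V_n\ne0$. By \eqref{finite} and Lemma \ref{lem:sea}$(i)$, its energy is $h_n\mu_n\Tr\eta_n+O(1)\le N\mu_n+O(1)$.

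Finally, we dilate $Q_n$ to the given chemical potential $\mu$. The energies become bounded by $N\mu+o(1)$, and the $L^2$ norms of the densities become $O(\mu_n^{-1/2})$. Lemma \ref{lem:reg} gives convergence to zero in every $H^s$. This proves $(i)$.

\subsection{Nonexistence below the threshold}
Suppose that there are nonzero hole states with $\mathcal E\le M$ whose densities tend to zero in $L^2$. Their densities are nonzero, since $V=0$ implies $Q=0$ in \eqref{hole}. We will show that $g\ge g_*$.

After dilations, we have hole states $Q_n=Q_n'-\eta_n$ with
\[
\|V_n\|_2=1,\qquad\mu_n\to\infty,\qquad T_{\mu_n}(Q_n)\le M\mu_n/\mu .
\]
By Lemma \ref{lem:holes}, $\Tr(-\Delta)\eta_n\le1/K_2$ and $\|\rho_{\eta_n}\|_2\ge1/g$. Since $-Q_n^{--}\ge\Pi_{\mu_n}\eta_n\Pi_{\mu_n}$, we also have
\[
\frac{\mu_n}2\Tr\Pi_{\mu_n/2}\eta_n\Pi_{\mu_n/2}\le T_{\mu_n}(Q_n).
\]
Hence $\Tr(1-\Delta)\eta_n$ is bounded. So $\sqrt{\rho_{\eta_n}}$ is bounded in $H^1$, by the Hoffmann-Ostenhof inequality, and it does not tend to zero in $L^4$.

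By Lions' lemma, after translations and extraction, $\rho_{\eta_n}\wto\rho\ne0$ in $L^2$, with $\sqrt\rho\in H^1$. We may also assume that $V_n\wto V$, and that $(1-\Delta)^{1/2}\eta_n(1-\Delta)^{1/2}$ converges weakly-$*$ in $\gS^1$. The corresponding limit $\eta$ of $\eta_n$ satisfies $0\le\eta\le1$, $\Tr(1-\Delta)\eta<\infty$ and $\rho_\eta=\rho$. By Lemma \ref{lem:res}, it commutes with $H_V$. Proposition \ref{prop:screen} applied to $V_n=g(\rho_{Q_n'}-\rho_{\eta_n})$ gives
\[
V=-\rho/\kappa .
\]

Write $\eta=\sum h_j|u_j\ra\la u_j|$, where the $u_j\in H^2$ are eigenfunctions of $H_V$. Let $\xi$ be a smooth, compactly supported vector field. Testing the eigenvalue equation against $\xi\cdot\nabla\overline{u_j}+\frac12(\operatorname{div}\xi)\overline{u_j}$ gives
\[
2\sum_{a,b}\int\partial_a\xi_b\operatorname{Re}(\partial_a\overline{u_j}\,\partial_bu_j)-\frac12\int(\Delta\operatorname{div}\xi)|u_j|^2=\int(\xi\cdot\nabla V)|u_j|^2 .
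\]
We may multiply by $h_j$ and sum, since $\nabla V\in L^{3/2}$ and $\rho\in L^3$. The right side becomes $\frac1{2\kappa}\int(\operatorname{div}\xi)\rho^2$. Take $\xi(x)=x\psi(x/r)$, where $\psi\in C_c^\infty$ equals one near the origin, and let $r\to\infty$. With \eqref{LT}, we obtain
\[
K_2\int\rho^2\le\Tr(-\Delta)\eta=\frac1{2\kappa}\int\rho^2 .
\]
Since $\rho\ne0$, it follows that $\kappa\le1/(2K_2)$, that is, $g\ge g_*$. This completes the proof of Theorem \ref{thm:sharp}. \qed

\appendix

\section{Regularity of hole states}

\begin{lemma}\label{lem:reg}
Let $d=2$, and let $Q\in\cK_\mu$ be a hole state with $\|\rho_Q\|_2\le M$. For every $s\ge0$,
\[
\|\rho_Q\|_{H^s}+\|\la\nabla\ra^s\Pi_{2\mu}^+Q\la\nabla\ra^s\|_{\gS^2}\le C(s,g,\mu,M)\,\|\rho_Q\|_2 .
\]
In particular, for $\mu=1$, the constant function $t\mapsto Q$ belongs to the solution space $\mathfrak Y^1(I)$ of \cite{CHP1} for every bounded interval $I$.
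\end{lemma}

\begin{proof}
Let $\gamma=\Pi_\mu+Q$ and $P=\one(H_V\le\mu)$, so that $\gamma=P\gamma=\gamma P$. Suppose that $V\in H^s$ for an integer $s\ge0$. Below, constants depend on $s$, $g$, $\mu$ and an upper bound for $\|V\|_{H^s}$. By elliptic regularity, $\la\nabla\ra^{s+2}P$ is bounded. The Leibniz rule and the bound $\|\psi\la\nabla\ra^{-2}\|_{\gS^2}\lesssim\|\psi\|_2$ then give
\[
\|\la\nabla\ra^sV\gamma\|_{\gS^2}\le C\|V\|_{H^s}.
\]

The operator $X=\Pi_{2\mu}^+Q=\Pi_{2\mu}^+\gamma$ satisfies $-\Delta X-XH_V=-\Pi_{2\mu}^+V\gamma$. Hence
\[
X=-\int_0^\infty e^{t\Delta}\Pi_{2\mu}^+V\gamma\,e^{tH_V}P\,dt .
\]
Left multiplication by $-\Delta$ and right multiplication by $H_VP$ are commuting self-adjoint operators on $\Pi_{2\mu}^+\gS^2P$. Their difference is at least $-\Delta/2$. So $\|\la\nabla\ra^{s+2}X\|_{\gS^2}\le C\|V\|_{H^s}$. Since $X=XP$, also
\[
\|\la\nabla\ra^{s+2}X\la\nabla\ra^{s+2}\|_{\gS^2}\le C\|V\|_{H^s}.
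\]

Now write $Q=\Pi_{2\mu}Q\Pi_{2\mu}+X+\Pi_{2\mu}X^*$. By the Cauchy--Schwarz inequality in Fourier space, the last two terms have densities bounded in $H^{s+2}$ by $C\|V\|_{H^s}$. The density of the first term is then bounded in $L^2$ by the same quantity, and its Fourier transform is supported in a fixed ball. Hence $\|V\|_{H^{s+2}}\le C\|V\|_{H^s}$, and the estimate follows by induction. The mixed Lebesgue norms in the definition of $\mathfrak Y^1(I)$ are finite by Sobolev embedding.
\end{proof}

\end{document}
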